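\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\begin{document}

\centerline{\Large\bf Many Controls and Any Number of Instruments}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\smallskip

\noindent{\small We study the jack-knife Anderson-Rubin test in a heteroskedastic instrumental variable regression whose number of controls may be proportional to the sample size. The variance estimator of Mikusheva and Sun (2024) depends on the coefficients of the controls, and their test can over-reject under its stated assumptions. We construct a consistent estimator that is invariant to these coefficients whenever the leverages of the controls stay below a constant less than one half. The resulting test has exact asymptotic size for a fixed or growing number of instruments, needs four moments, and has the local power of the infeasible test. The constant one half is sharp. When leverages approach it, a test that is valid for all values of the coefficients may have no power, even under strong identification. If the contribution of the controls to the outcome is bounded, a second version of the estimator is consistent for all leverages bounded away from one.}

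\smallskip
\noindent\textsc{Keywords:} instrumental variable regressions, many controls, variance estimation, weak instruments

\section{Introduction}

Instrumental variable (IV) regressions with many instruments tend to have many controls as well. The jack-knife Anderson-Rubin (AR) test of Crudu et al.\ (2021) and Mikusheva and Sun (2022) was designed for many instruments. Mikusheva and Sun (2024), henceforth MS, extend it to many controls. They take from Chao et al.\ (2023) a matrix that has a zero diagonal and annihilates the controls, and they divide the associated quadratic form by a cross-fit standard error. Their Theorem 2 states that the ratio is asymptotically standard normal.\footnote{We refer throughout to the arXiv version of MS.} It assumes a growing number of instruments, six moments, leverages of the controls below one half, and a balance condition on the instruments.

The theorem places no restriction on $\gamma$, the coefficients of the controls. This is desirable, since even the origin from which the outcome is measured changes $\gamma$. However, the cross-fit estimator depends on $\gamma$, and we show by example that the theorem fails for $\gamma\neq0$. We therefore ask when a test of exact size exists uniformly in $\gamma$.

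We establish three results. The first is a variance estimator that is invariant to $\gamma$ and consistent whenever the leverages of the controls are bounded by a constant below one half. A non-invariant version allows any bound below one, provided that the controls have a bounded effect on the outcome. The second is a test that has exact asymptotic size and loses no local power, whether the number of instruments is fixed or growing. The third shows that no test can extend the uniformity in $\gamma$ to the bound one half.

The closest earlier work is Anatolyev and S{\o}lvsten (2023). Their leave-three-out test allows few or many restrictions and many regressors. It is not invariant, its theory limits the size of the regression function, and it may be conservative if dropping three observations makes the design singular. Yap (2024) and Koles\'ar et al.\ (2026) carry this method to heterogeneous effects and clustered data, and Sunada et al.\ (2026) discuss non-invariance in the context of cross-fitting. Lim et al.\ (2024) give a bootstrap AR test for any number of instruments, but require vanishing leverages of the controls and more than twelve moments. Boot and Nibbering (2024) remove the bias of an invariant variance estimator in saturated designs with at least four observations in each instrument-by-covariate cell.

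For a single linear statistic, Cattaneo et al.\ (2018) prove consistency of the invariant estimator of Hartley et al.\ (1969) under the leverage bound that we use. Kline et al.\ (2020) and Jochmans (2022) pass this bound by giving up invariance. A quadratic statistic is harder because its variance involves products of error variances. To our knowledge, no consistent invariant estimator of that variance was available for general designs in this range of leverages.

Section 2 sets up the problem and gives the counterexample. Section 3 constructs the variance estimator and Section 4 the test. Section 5 contains the impossibility result, and Section 6 lists open questions. Two common designs illustrate the scope of the invariant test.

\textbf{Example 1.} In a judge design, cases are assigned at random within court-by-period cells, and the controls are cell indicators. Many cells may hold only two or three cases. Our condition on the controls holds for all cell sizes, and the cell effects may be arbitrarily large.

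\textbf{Example 2.} In a balanced panel with $n_1$ periods and $n_2$ units, the controls are unit and period effects. Every leverage equals $1-(1-1/n_1)(1-1/n_2)$. This is at most $7/15$ once $n_1\ge3$ and $n_2\ge5$, although the controls may use a third of the degrees of freedom.

\section{Re-centering with many controls}

We consider the model of MS,
$$
Y_i=\beta X_i+\gamma'W_i+e_i,\qquad X_i=\pi'Z_i+\delta'W_i+v_i,\qquad i=1,\dots,N,
$$
with mean-zero errors and with the instruments $Z$ and controls $W$ treated as fixed. Let $M$ be the projection orthogonal to $W$, with columns $M_i$. The leverages of the controls are $1-M_{ii}$. Let $P$ be the projection on $MZ$, with rank $K\ge1$, and put $\bar p=\max_iP_{ii}$. We write $\iota_i$ for the coordinate vectors, $D_x$ for the diagonal matrix with diagonal $x$, and $\circ$ for the entrywise product. The norms $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_\infty$ are the operator (or Euclidean) norm, the Frobenius norm and the largest absolute row sum.

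To test $H_0:\beta=\beta_0$, put $\Delta=\beta-\beta_0$ and write
$$
y=Y-\beta_0X=g+\mu+\varepsilon,\qquad g=(I-M)\E y,\quad \mu=\Delta MZ\pi,\quad \varepsilon=e+\Delta v .
$$
Under the null, $g=W\gamma$, $\mu=0$ and $\varepsilon=e$. Let $u=My$ and $\sigma_i^2=\E\varepsilon_i^2$.

\paragraph{The statistic.} Let $G=M\circ M$, with Moore--Penrose inverse $G^+$, and define
$$
A_0=P-MD_\theta M,\qquad \theta=G^+\mathrm{diag}(P).
$$
For invertible $G$ this is the matrix used by MS. In general $G$ is the Gram matrix of the matrices $M_iM_i'$, and $A_0$ is the residual from projecting $P$ on their span. Thus $A_0$ always has a zero diagonal, and $A_0W=0$. Our leading case is $A=A_0/\|A_0\|_F$, but the results cover any matrix with these properties, such as one built from a ridge version of $P$. The statistic and its null variance are
$$
Q=y'Ay,\qquad \Phi=2\sum_{i,j}A_{ij}^2\sigma_i^2\sigma_j^2 .
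$$
Put $a_i=\sum_jA_{ij}^2$, $\eta=\max_ia_i$ and $\rho=\|A\|$, and note that $\eta\le\rho^2\le1$.

\begin{assumption}
(i) The $\varepsilon_i$ are independent with $\E\varepsilon_i=0$, $\sigma_i^2\ge c>0$ and $\E\varepsilon_i^4\le C$.
(ii) $A$ is a non-random symmetric matrix with zero diagonal, $AW=0$ and $\|A\|_F=1$, and $\eta\to0$.
\end{assumption}

\begin{assumption}
One of the following holds:
(a) $\|G^+\|_\infty\le C$;
(b) $\min_iM_{ii}\ge c>0$ and $\max_i|g_i|\le C$.
\end{assumption}

The condition $\eta\to0$ says that no observation accounts for a fixed share of the variance. Assumption 2(a) does not involve $\gamma$. It holds if all leverages of the controls are at most $\bar h<1/2$. Indeed, $G_{ii}-\sum_{j\ne i}G_{ij}=M_{ii}(2M_{ii}-1)$, so the bound of Varah (1975) for diagonally dominant matrices gives
\begin{equation}\label{eq:varah}
\|G^{-1}\|_\infty\le\frac{1}{(1-\bar h)(1-2\bar h)} .
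\end{equation}
It also holds in Example 1, where $G$ is block diagonal. Cells of size one and two have $\|G^+\|_\infty$ equal to $0$ and $2$, and larger cells are covered by (\ref{eq:varah}).

\begin{lemma}\label{lem:A}
Let $A=A_0/\|A_0\|_F$.
\begin{itemize}
\item[(i)] If $\max_i|\theta_i|\le\bar\theta<1$, then $\rho^2\le C/K$ and $\mu'A\mu\ge c\|\mu\|^2/\sqrt K$.
\item[(ii)] If Assumption 2(a) holds and $\bar p\to0$, then $\max_i|\theta_i|\to0$ and eventually $\eta\le C\bar p/K$.
\item[(iii)] If the leverages of $(Z,W)$ are at most $\bar h<1/2$, then Assumption 2(a) holds and $\eta\le C\bar p/K$.
\end{itemize}
\end{lemma}

MS assume that $M_{ii}>1/2$, $\theta_i\ge0$, $P_{ii}/M_{ii}^2\le\bar\theta<1$ and $K\to\infty$. Since $G\theta=\mathrm{diag}(P)$, this implies $0\le\theta_i\le\bar\theta$, so part (i) applies and $\rho\to0$.

\paragraph{Failure of the cross-fit estimator.} MS estimate the variance of $y'A_0y$ by
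$$
2\sum_{i\neq j}\frac{A_{0,ij}^2}{\tilde M_{ii}\tilde M_{jj}+\tilde M_{ij}^2}\;y_i(\tilde My)_i\,y_j(\tilde My)_j,\qquad \tilde M=M-P .
$$
Their proof puts $e_i$ in place of $y_i$, which requires $\gamma=0$. Let the only control be an intercept, let the instruments split the sample into pairs, and let the errors be standard normal. All their assumptions hold. Off the diagonal, $A_{0,ij}$ is $1/2+O(1/N)$ within a pair and $O(1/N)$ otherwise. Terms from different pairs are therefore negligible, and $y'A_0y/\sqrt K\Rightarrow N(0,1)$.

In a given pair, let $\bar e$ be the mean of the errors and $d$ half their difference. These are independent $N(0,1/2)$ variables. The product of the two proxies is $d^2(d^2-(\gamma+\bar e)^2)$, with mean $(1-\gamma^2)/2$. By the law of large numbers, the estimator divided by $K$ converges to $1-\gamma^2$. At $\gamma=0.9$ a nominal 5\% test has a limiting rejection rate of about 24\%, and for $|\gamma|>1$ the estimated variance has a negative limit.

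\section{Variance estimation}

The natural plan is to estimate each product $\sigma_i^2\sigma_j^2$ without bias.\footnote{Invariant unbiased estimation of these products is the subject of a paper by Anatolyev and Korobka, which we have not been able to consult.} Under Assumption 2(a), this cannot always be done by a polynomial in the residuals. Take a cell of three observations with Gaussian errors and write $s_i=\sigma_i^2$. At a vector $x$ that sums to zero, the characteristic function of the residuals is $\exp(-\sum_is_ix_i^2/2)$, and $\sum_ix_i^4=2\sum_{i<j}x_i^2x_j^2$. Hence $\sum_i\partial_{s_i}^2-2\sum_{i<j}\partial_{s_i}\partial_{s_j}$ annihilates every moment of the residuals. It does not annihilate $s_1s_2$.

We start instead from $Q^2$, which is unbiased for $\Phi$ but inconsistent. A filter makes it concentrate, at the price of a bias. We arrange for this bias to be a combination of the products $\sigma_i^2\sigma_j^2$ with uniformly small weights, so that crude proxies are good enough to remove it.

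\paragraph{The filter.} Let $J=\lceil(\log(1/\eta))^{1/4}\rceil$. For a symmetric set $E$ of index pairs, let $\mathcal I_E$ set to zero the entries of a matrix outside $E$. Define linear maps on $N\times N$ matrices by
$$
\cN_E(H)=M\,\mathcal I_E(MHM)\,M,\qquad \cF_E=I-(I-\cN_E)^{J^2}.
$$
The map $\cF_E$ is a Landweber iteration. It nearly reproduces $M_iM_j'$ for $(i,j)\in E$, but it also picks up some pairs outside $E$. We add those pairs to the set, repeat, and average:
\begin{gather*}
E_1=\{(i,j):i=j\text{ or }A_{ij}^2>\sqrt{a_ia_j}/J\},\\
E_{t+1}=E_t\cup\{(i,j):\|\cF_{E_t}(M_iM_j')\|_F>1/J\},\qquad \cF=\frac1J\sum_{t=1}^J\cF_{E_t}.
\end{gather*}
Each pair is mishandled in at most one of the $J$ rounds. This pigeonhole device is familiar from regularity lemmas in combinatorics.

Use the spectral decomposition to write $A=B+O\Lambda O'$, where $O'O=I$ and the diagonal matrix $\Lambda$ holds the eigenvalues that exceed $\eta^{1/8}$ in absolute value. With $B_i$ the columns of $B$, define
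\begin{gather*}
T=(By)'\,\cF(uu')\,(By),\qquad U_{ij}=B_j'\cF(M_iM_i')B_j,\qquad V_{ij}=B_i'\cF(M_iM_j'+M_jM_i')B_j,\\
R_{ij}=B_{ij}^2-U_{ij},\qquad S_{ij}=2A_{ij}^2-B_{ij}^2-V_{ij}.
\end{gather*}
Our estimator is
\begin{equation}\label{eq:phi}
\widehat\Phi=T+\sum_{i,j}R_{ij}\widehat\sigma_i^2\widehat\sigma_j^2+\sum_{i,j}S_{ij}\widehat\omega_{ij},
\end{equation}
where $\widehat\sigma_i^2$ and $\widehat\omega_{ij}$ are the following proxies for $\sigma_i^2$ and $\sigma_i^2\sigma_j^2$.

\paragraph{Proxies under Assumption 2(a).} Following Hartley et al.\ (1969), take $\widehat\sigma^2=G^+(u\circ u)$, and set $\widehat\omega_{ij}=\widehat\sigma_i^2\widehat\sigma_j^2$. Then $\widehat\Phi$ depends on $y$ only through $u$, so it is invariant to $\gamma$.

\paragraph{Proxies under Assumption 2(b).} Following Kline et al.\ (2020), take $\widehat\sigma_i^2=y_iu_i/M_{ii}$. For products we adapt the leave-three-out idea of Anatolyev and S{\o}lvsten (2023), and use it only for pairs where it is stable. Let $m=\min_iM_{ii}$ and $\cC_j=\{k:|M_{jk}|>m/4\}$. Let $F_j$ be the projection on the eigenvectors of $\sum_{k\in\cC_j}M_kM_k'$ with eigenvalues above $\eta^{1/4}$. Write $j\to i$ if $i\in\cC_j$ or $(F_j)_{ii}>m/2$.

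If $i\to j$ or $j\to i$, set $\widehat\omega_{ij}=\widehat\sigma_i^2\widehat\sigma_j^2$. Otherwise call the pair \emph{separated} and set
\begin{equation}\label{eq:omega}
\widehat\omega_{ij}=y_iy_j\Big[(w_{ij}'y)(w_{ji}'y)-\sum_{k\notin\cC_i\cup\cC_j}w_{ij,k}w_{ji,k}\,y_k\,w_{ijk}'y\Big].
\end{equation}
Here $w_{ij}=(M-F_j)\iota_i/(M-F_j)_{ii}$ has coordinates $w_{ij,k}$, and $w_{ijk}$ is the combination of $M_i,M_j,M_k$ whose coordinates at $i,j,k$ are $0,0,1$.

\begin{theorem}\label{thm:var}
Let Assumptions 1 and 2 hold, and let $\max_i|\mu_i|\le C$. Then
$$
\E\Big|\frac{\widehat\Phi}{\Phi}-1\Big|\le C'\,\frac{1+\rho\|\mu\|^2}{(\log(1/\eta))^{1/4}},
$$
where $C'$ depends only on the constants in these conditions.
\end{theorem}

Theorem \ref{thm:var} gives consistency under the null and under local alternatives. It needs no condition on the leverages of the instruments beyond $\eta\to0$, and no leave-three-out rank condition.

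\section{Robust AR with any number of instruments}

With few instruments $Q$ is not Gaussian. As in Kline et al.\ (2020) and Lim et al.\ (2024), its limit combines chi-squared and normal parts. We estimate the leading chi-squared weights and assign the rest of $\widehat\Phi$ to the normal part.

For a symmetric matrix $H$, let $\lambda_1(H)\ge\lambda_2(H)\ge\cdots$ be its positive eigenvalues and $\lambda_{-1}(H)\le\lambda_{-2}(H)\le\cdots$ its negative ones, with both lists padded by zeros. Let $\widehat\Omega$ be $O'D_{\widehat\sigma^2}O$ with its negative eigenvalues set to zero, and let $\widehat\lambda_k=\lambda_k(\widehat\Omega^{1/2}\Lambda\widehat\Omega^{1/2})$. If $A=B$, all $\widehat\lambda_k$ are zero. With independent standard normal $\xi_k$, put
$$
Q^*=\sum_{0<|k|\le J}\widehat\lambda_k(\xi_k^2-1)+\Big(\widehat\Phi-2\sum_{0<|k|\le J}\widehat\lambda_k^2\Big)_+^{1/2}\xi_0 .
$$
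The test rejects when $Q$ exceeds $\widehat q$, the $1-\alpha$ quantile of $Q^*$ given the data. The infeasible test uses $q$, the $1-\alpha$ quantile of $\varepsilon'A\varepsilon$.

\begin{theorem}\label{thm:test}
Let Assumptions 1 and 2 hold, let $\max_i|\mu_i|\le C$, and fix $\alpha\in(0,1)$.
\begin{itemize}
\item[(1)] Under $H_0$, $\Prob(Q>\widehat q)\to\alpha$. If also $\rho\to0$, then $Q/\widehat\Phi^{1/2}\Rightarrow N(0,1)$.
\item[(2)] If $\rho\|\mu\|^2=O(1)$, then $\Prob(Q>\widehat q)-\Prob(Q>q)\to0$.
\item[(3)] If $\mu'A\mu/(1+\rho\|\mu\|^2)^{1/2}\to\infty$, then $\Prob(Q>\widehat q)\to1$.
\end{itemize}
\end{theorem}

The theorem holds along every sequence of models satisfying the assumptions, so the size statement is uniform. Under Assumption 2(a) it is uniform over all $\gamma$, $\pi$ and $\delta$. By Lemma \ref{lem:A}(iii), it is enough that the leverages of $(Z,W)$ be bounded by a constant below one half and that $\bar p/K\to0$. No sign condition on $\theta$ is needed. In the setting of Lemma \ref{lem:A}(i), part (3) applies as soon as $\|\mu\|^2/\sqrt K\to\infty$. This is the rate that Mikusheva and Sun (2022) show to be necessary even without controls.

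\paragraph{Remark.} Under the design assumptions of MS, part (1) delivers their normal limit, with our estimator and with four moments in place of six.\footnote{We read their lower bound on the error moments as a lower bound on the variances.} It does so for every $\gamma$ if $M_{ii}$ stays away from one half, and for every bounded $W\gamma$ otherwise. At high leverage $A_0$ may vanish. The non-invariant statistic of Anatolyev and S{\o}lvsten (2023) may still be available there, so in that range the two approaches are complementary.

\section{Leverage of one half}

Suppose that the leverages of the controls are at most $\bar h$ and that $\bar p\to0$. For $\bar h<1/2$, Lemma \ref{lem:A} and Theorem \ref{thm:test} give a test that has exact asymptotic size uniformly in $\gamma$. It detects all alternatives with bounded $\mu_i$ and $\|\mu\|^2/\sqrt K\to\infty$. One would like the same for every $\bar h<1$. The next result shows that this is already impossible at $\bar h=1/2$.

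\begin{theorem}\label{thm:lower}
For all integers $n\ge K\ge1$ there is a design with $K$ instruments and $N=K(2n+1)$ observations, in which every leverage of the controls is $n/(2n+1)<1/2$ and $\bar p=1/(n+1)$, with the following properties.
\begin{itemize}
\item[(1)] Let a test based on $(Y,X)$ have level $\alpha$ for all $\gamma,\delta,\pi$ and all independent Gaussian errors $(e_i,v_i)$ whose covariance matrices have eigenvalues in $[1/2,3/2]$. Then the infimum of its power over homoskedastic Gaussian alternatives with $\Delta=1$, $\max_i|\mu_i|\le1$ and $\|\mu\|^2\ge K/8$ is at most $\alpha+8/K$.
\item[(2)] For $K=2$ and $n\to\infty$, there is a matrix $A$ satisfying Assumption 1(ii) such that no estimator of $\Phi$ is consistent under $H_0$ uniformly over $\gamma$ and these error distributions.
\end{itemize}
\end{theorem}

The alternatives in part (1) have $\|\mu\|^2$ of order $K$, far above the detection boundary $\sqrt K$. In these designs, once the controls are projected out, heteroskedasticity can imitate the signal of the instruments exactly. Part (2) shows that the leverage range in Theorem \ref{thm:var} is sharp as well. The restrictions on the regression function in the leave-out literature are thus unavoidable in general.

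\section{Conclusion and open questions}

An AR test of exact size, uniformly in the coefficients of the controls, exists for any number of instruments when the leverages of the controls stay below a constant less than one half. That constant cannot be improved. If the effect of the controls is bounded, the variance of the statistic can be estimated up to any leverage bound below one.

Several questions remain. Our estimator is explicit and computable in polynomial time, but our error bound is logarithmic, and we have not studied its finite-sample behavior. We do not know the best rate. The designs in Theorem \ref{thm:lower} violate the sign condition $\theta_i\ge0$ of MS. We have not settled whether that condition, together with $K\to\infty$, restores uniformity over unbounded $\gamma$ as leverages approach one half. Finally, it would be useful to have analogous results for the LM statistic and for clustered errors.

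\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Anatolyev, S. and Y. Korobka. Parameter-invariant unbiased estimation of individual variances and their pairwise products.
\item Anatolyev, S. and M. S{\o}lvsten (2023). Testing many restrictions under heteroskedasticity. \emph{Journal of Econometrics} 236.
\item Boot, T. and D. Nibbering (2024). Inference on LATEs with covariates. arXiv:2402.12607.
\item Carbery, A. and J. Wright (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. \emph{Mathematical Research Letters} 8.
\item Cattaneo, M., M. Jansson and W. Newey (2018). Inference in linear regression models with many covariates and heteroscedasticity. \emph{JASA} 113.
\item Chao, J., N. Swanson and T. Woutersen (2023). Jackknife estimation of a cluster-sample IV regression model with many weak instruments. \emph{Journal of Econometrics} 235.
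\item Crudu, F., G. Mellace and Z. S\'andor (2021). Inference in instrumental variable models with heteroskedasticity and many instruments. \emph{Econometric Theory} 37.
\item Hartley, H., J. Rao and G. Kiefer (1969). Variance estimation with one unit per stratum. \emph{JASA} 64.
\item Jochmans, K. (2022). Heteroscedasticity-robust inference in linear regression models with many covariates. \emph{JASA} 117.
\item Kline, P., R. Saggio and M. S{\o}lvsten (2020). Leave-out estimation of variance components. \emph{Econometrica} 88.
\item Koles\'ar, M., P. Min, W. Wang and Y. Zhang (2026). Cluster-robust inference for quadratic forms. arXiv:2602.13537.
\item Lim, D., W. Wang and Y. Zhang (2024). A dimension-agnostic bootstrap Anderson-Rubin test for instrumental variable regressions. arXiv:2412.01603.
\item Mikusheva, A. and L. Sun (2022). Inference with many weak instruments. \emph{Review of Economic Studies} 89.
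\item Mikusheva, A. and L. Sun (2024). Weak identification with many instruments. \emph{Econometrics Journal} 27. arXiv:2308.09535.
\item Mossel, E., R. O'Donnell and K. Oleszkiewicz (2010). Noise stability of functions with low influences: invariance and optimality. \emph{Annals of Mathematics} 171.
\item Sunada, K., Y. Matsushita and T. Otsu (2026). Power enhancement via cross-fit variance estimation: applications to specification, overidentification, and many-restriction testing. arXiv:2610.06119.
\item Varah, J. (1975). A lower bound for the smallest singular value of a matrix. \emph{Linear Algebra and its Applications} 11.
\item Yap, L. (2024). Inference with many weak instruments and heterogeneity. arXiv:2408.11193.
\end{list}}

\appendix
\section{Appendix with Proofs}

The positive constants $c$ and $C$ depend only on the constants in the hypotheses and may change from line to line. The letter $L$ stands for any quantity bounded by $\exp(CJ^3\log(1+J))$. Since $\log(1/\eta)\ge(J-1)^4$, we have $L\eta^b\le C/J$ for each fixed $b>0$. Note that $\sum_ia_i=1$ and $c\le\Phi\le C$. Let $\Sigma=D_{\sigma^2}$ and $\kappa_i=\E\varepsilon_i^4-3\sigma_i^4$.

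\paragraph{Proof of Lemma \ref{lem:A}.} Since $A_0$ is a projection residual,
$$
K-\|A_0\|_F^2=\sum_i\theta_iP_{ii}=\theta'G\theta\le\|\theta\|^2 .
$$
In (i) this gives $(1-\bar\theta)K\le\|A_0\|_F^2\le K$. Also $\|A_0\|\le2$ and $\mu'A_0\mu=\sum_i(1-\theta_i)\mu_i^2$, which proves (i). Under Assumption 2(a), $\max_i|\theta_i|\le C\bar p$, so $\|A_0\iota_i\|\le\sqrt{\bar p}+C\bar p$. This proves (ii).

In (iii), Assumption 2(a) follows from (\ref{eq:varah}), and diagonal dominance gives $\tilde M\circ\tilde M\succeq cI$. Hence
$$
\|A_0\|_F^2\ge\|\tilde MA_0\tilde M\|_F^2=\theta'(\tilde M\circ\tilde M)\theta\ge c(K-\|A_0\|_F^2).
$$
So $\|A_0\|_F^2\ge cK$, and the bound on $\|A_0\iota_i\|$ finishes the proof. $\Box$

\medskip
We record some facts about $B$. Its columns and those of $O$ lie in the range of $M$. Since $B^2\preceq A^2$, we have $\|B_i\|^2\le a_i$, so $A_{ij}^2$ and $B_{ij}^2$ are at most $\sqrt{a_ia_j}$. The eigenvalues in $\Lambda$ exceed $\eta^{1/8}$ in absolute value, so $(OO')_{ii}\le\eta^{-1/4}a_i$ and $|A_{ij}-B_{ij}|\le\eta^{-1/8}\sqrt{a_ia_j}$. As $A_{ii}=0$, it follows that
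\begin{equation}\label{eq:B}
|B_{ii}B_{jj}|\le\eta^{3/4}\sqrt{a_ia_j},\qquad |A_{ij}^2-B_{ij}^2|\le2\eta^{3/8}\sqrt{a_ia_j},\qquad \|B\|^2\le\rho\eta^{1/8}.
\end{equation}

\begin{lemma}\label{lem:filter}
Under Assumption 1(ii), and for any $W$:
\begin{itemize}
\item[(i)] $(\sum_iR_{ij}^2)^{1/2}\le a_j/J$ and $\sum_i|U_{ii}|\le C/J$;
\item[(ii)] $|S_{ij}|\le C\sqrt{a_ia_j}/J$;
\item[(iii)] for both $R$ and $S$, the absolute entries sum to at most $L$, and every absolute row or column sum is at most $L\eta$.
\end{itemize}
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:filter}.} Fix $E=E_t$, and let $d$ be the largest number of its pairs in a row. Define $\cT(H)=\mathcal I_E(MHM)$, viewed as a map into $\mathbb R^E$. Then $\cT^*(H)=MHM$ and $\cN_E=\cT^*\cT$, so $0\preceq\cN_E\preceq I$ for the Frobenius inner product. The map $\cF_E$ commutes with transposition, so all sets $E_t$ are symmetric. Since $x(1-x)^{2J^2}\le J^{-2}$ on $[0,1]$,
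\begin{equation}\label{eq:reproduce}
\|(I-\cF_E)(MHM)\|_F\le\|H\|_F/J\qquad\text{for $H$ supported on $E$.}
\end{equation}

For (i), every $E_t$ contains the diagonal. So for any vector $x$,
$$
\Big|\sum_ix_iR_{ij}\Big|=|B_j'(I-\cF)(MD_xM)B_j|\le a_j\|x\|/J .
$$
The second claim follows from $|U_{ii}|\le B_{ii}^2+|R_{ii}|$ and (\ref{eq:B}).

For (ii), let $V^t$ and $S^t$ be defined with $\cF_{E_t}$ in place of $\cF$. If $(i,j)\in E_t$, then (\ref{eq:reproduce}) gives $|V^t_{ij}-B_{ii}B_{jj}-B_{ij}^2|\le2\sqrt{a_ia_j}/J$. If $(i,j)\notin E_{t+1}$, then $|V_{ij}^t|\le2\sqrt{a_ia_j}/J$ and $A_{ij}^2\le\sqrt{a_ia_j}/J$ by construction. In both cases (\ref{eq:B}) yields $|S^t_{ij}|\le C\sqrt{a_ia_j}/J$. The sets are nested, so at most one $t$ falls in neither case, and for that $t$ we have $|S_{ij}^t|\le4\sqrt{a_ia_j}$. Averaging over $t$ proves (ii).

For (iii) we first bound $d$. An off-diagonal pair in $E_1$ has $|A_{ij}|>\sqrt{a_i}/J$, because $\sqrt{a_j}\ge|A_{ij}|$. So $E_1$ has at most $1+J^2$ pairs in a row. Next, $\cF_E^2\preceq J^2\cN_E$ gives
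$$
\sum_j\|\cF_E(M_iM_j')\|_F^2\le J^2\sum_{(k,l)\in E}M_{ik}^2\sum_jM_{jl}^2\le J^2d .
$$
Each round therefore adds at most $J^4d$ pairs to a row, and $d\le(1+J^4)^J$ for all $t\le J$.

The matrix $\cT\cT^*$ has entries $M_{ik}M_{jl}$, indexed by $(i,j),(k,l)\in E$. Its absolute row sums are at most $d$, since $2|M_{ik}M_{jl}|\le M_{ik}^2+M_{jl}^2$. We have $\cF_E=\cT^*\cH\cT$ with the symmetric matrix $\cH=\sum_{0\le p<J^2}(I-\cT\cT^*)^p$, and $\|\cH\|_\infty\le J^2(1+d)^{J^2}\le L$. Thus $T$ is the average over $t$ of
\begin{equation}\label{eq:T}
\sum_{(i,j),(k,l)\in E}\cH_{ij,kl}\,(B_i'y)(B_j'y)(M_k'y)(M_l'y).
\end{equation}
In this sum, the total of $|\cH_{ij,kl}|$ over terms with a given value of any one of the four indices is at most $L$.

The $(p,p')$ entries of $U^t$ and $V^t$ consist of one or two sums of the form $\sum\cH_{ij,kl}\,x_{1p}x_{2p}x_{3p'}x_{4p'}$, where $x_1,\dots,x_4$ are $B_i,B_j,M_k,M_l$ in some order. By Cauchy--Schwarz, their absolute sum over $p$ and $p'$ is at most $2\sum|\cH_{ij,kl}|\sqrt{a_ia_j}\le L$. For fixed $p$, the absolute sum over $p'$ is at most
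$$
\sum|\cH_{ij,kl}|\,|x_{1p}x_{2p}|\,\|x_3\|\,\|x_4\|\le L\eta .
$$
Here we used Cauchy--Schwarz together with $\|B_i\|^2\le\eta$, $\sum|\cH_{ij,kl}|B_{ip}^2\le L\eta$ and $\sum|\cH_{ij,kl}|M_{kp}^2\le L$. Columns are handled in the same way. The matrices $A\circ A$ and $B\circ B$ obey the same bounds, which proves (iii). $\Box$

\begin{lemma}\label{lem:bias}
Let Assumptions 1 and 2 hold and let $\mu=0$. Then $\Gamma=\mathrm{Var}(\widehat\sigma^2)$ satisfies $\|\Gamma\|\le C$, and $|\E\widehat\Phi-\Phi|\le C/J$.
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:bias}.} Expanding $T=\sum\varepsilon_i\varepsilon_j\varepsilon_k\varepsilon_l\,B_k'\cF(M_iM_j')B_l$ gives
$$
\E T=\sum_{i,j}(U_{ij}+V_{ij})\sigma_i^2\sigma_j^2+\sum_i\kappa_iU_{ii}.
$$
The last sum is $O(1/J)$ by Lemma \ref{lem:filter}(i), and $U+V+R+S=2A\circ A$. It remains to bound the biases of the two sums in (\ref{eq:phi}). If $\|\Gamma\|\le C$, then the columns of $\Gamma$ have bounded norm, and Lemma \ref{lem:filter}(i) gives $|\sum_{i,j}R_{ij}\Gamma_{ij}|\le C/J$.

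\emph{Case (a).} Here $\E\widehat\sigma^2=G^+G\sigma^2$, so $x=\sigma^2-\E\widehat\sigma^2$ satisfies $\|\sum_ix_iM_iM_i'\|_F^2=x'Gx=0$. For fixed $j$, both $R_{ij}$ and $S_{ij}$ are quadratic forms in $M_i$, because $B_i=BM_i$ and $A_{ij}=M_i'AM_j$. The same holds with $i$ and $j$ exchanged. So $x$ is annihilated by $R$, $S$ and their transposes, and the two biases are $\sum R_{ij}\Gamma_{ij}$ and $\sum S_{ij}\Gamma_{ij}$. Now
$$
\Gamma=G^+\big[2(M\Sigma M)\circ(M\Sigma M)+GD_\kappa G\big]G^+ .
$$
The rows of $M\Sigma M$ have bounded norm and $\|G\|_\infty\le1$, so $\|\Gamma\|\le\|\Gamma\|_\infty\le C$. By Lemma \ref{lem:filter}(ii),
$$
\sum_{i,j}|S_{ij}\Gamma_{ij}|\le \frac CJ\sum_{i,j}(a_i+a_j)|\Gamma_{ij}|\le \frac CJ .
$$

\emph{Case (b).} Here $\E\widehat\sigma^2=\sigma^2$. With $\tilde x_i=x_i/M_{ii}$, we have $x'\widehat\sigma^2=(g\circ\tilde x)'M\varepsilon+\varepsilon'D_{\tilde x}M\varepsilon$. Its variance is at most $C\|x\|^2$, so $\|\Gamma\|\le C$.

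We have $j\in\cC_j$ and $\mathrm{rank}\,F_j\le|\cC_j|\le16/m^2$. So each $j$ has at most $C$ indices $i$ with $j\to i$, and
$$
\sum_{j\to i}\sqrt{a_ia_j}\,|\Gamma_{ij}|\le\Big(\sum_{i,j}a_i\Gamma_{ij}^2\Big)^{1/2}\Big(\sum_{j\to i}a_j\Big)^{1/2}\le C .
$$
By Lemma \ref{lem:filter}(ii), the pairs that are not separated contribute $O(1/J)$ to the bias.

Let $(i,j)$ be separated. Since $M-F_j$ is a projection, $\|w_{ij}\|^2\le2/m$ and $w_{ij,i}=1$. As $w_{ij}$ lies in the range of $M$ and $F_jw_{ij}=0$, we have $\sum_{k\in\cC_j}w_{ij,k}^2\le C\eta^{1/4}$. For $k\notin\cC_i\cup\cC_j$, the submatrix of $M$ on $\{i,j,k\}$ has eigenvalues at least $m/2$. So $w_{ijk}$ exists and has bounded coefficients on $M_i,M_j,M_k$. All these vectors are orthogonal to $g$.

In the first product of (\ref{eq:omega}), replace $w_{ij}'y$ by $w_{ij}'\varepsilon$ with the coordinates in $\cC_j$ deleted, and treat $w_{ji}'y$ likewise. By H\"older's inequality this changes the expectation by $O(\eta^{1/8})$. The two factors become $\varepsilon_i+\zeta$ and $\varepsilon_j+\zeta'$, where $(\zeta,\zeta')$ has mean zero and is independent of $(\varepsilon_i,\varepsilon_j)$. Therefore
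$$
\E\, y_iy_j(\varepsilon_i+\zeta)(\varepsilon_j+\zeta')=\sigma_i^2\sigma_j^2+g_ig_j\sum_{k\notin\cC_i\cup\cC_j}w_{ij,k}w_{ji,k}\sigma_k^2 .
$$
Also $\E\, y_iy_jy_kw_{ijk}'y=g_ig_j\sigma_k^2$. Hence $|\E\widehat\omega_{ij}-\sigma_i^2\sigma_j^2|\le C\eta^{1/8}$. By Lemma \ref{lem:filter}(iii), the separated pairs contribute at most $L\eta^{1/8}\le C/J$. $\Box$

\begin{lemma}\label{lem:rep}
Under Assumptions 1(ii) and 2, $\widehat\Phi=\sum_\nu b_\nu\prod_{r=1}^4x_{\nu r}'y$ with non-random $b_\nu$ and $x_{\nu r}$ such that:
\begin{itemize}
\item[(i)] $\|x_{\nu r}\|\le C$ and $|x_{\nu r}'g|\le C$, and for each $\nu$ at least two of the four vectors are columns of $M$ or coordinate vectors;
\item[(ii)] $\sum_\nu|b_\nu|\le L$, and $\Xi_r=\sum_\nu|b_\nu|x_{\nu r}x_{\nu r}'$ satisfies $\|\Xi_r\|\le L\rho\eta^{1/8}$ for each $r$.
\end{itemize}
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:rep}.} All vectors below lie in the range of $M$ or, in case (b) only, are coordinate vectors. This bounds $x_{\nu r}'g$. Suppose that in a group of terms the $r$th vector is $M_k$ or $\iota_k$, and that the total of $|b_\nu|$ attached to each $k$ is at most $L\eta^{3/4}$. Then the group contributes at most $L\eta^{3/4}\le L\rho\eta^{1/4}$ to $\|\Xi_r\|$. We use this observation repeatedly.

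In (\ref{eq:T}), drop the terms with $a_i+a_j=0$, which vanish. Take the coefficient $\cH_{ij,kl}(a_i+a_j)$ and the vectors $B_i/\sqrt{a_i+a_j}$, $B_j/\sqrt{a_i+a_j}$, $M_k$, $M_l$. The absolute coefficients sum to at most $L$, and those attached to a given $k$ or $l$ sum to at most $L\eta$. The first two positions contribute at most $L\|B\|^2\le L\rho\eta^{1/8}$.

In case (a), the rest of $\widehat\Phi$ is $\sum_{k,l}[G^+(R+S)G^+]_{kl}(M_k'y)^2(M_l'y)^2$. Lemma \ref{lem:filter}(iii) and Assumption 2(a) give the required bounds.

In case (b), the terms $\widehat\sigma_i^2\widehat\sigma_j^2$ use the vectors $\iota_i,M_i,\iota_j,M_j$ and are covered by Lemma \ref{lem:filter}(iii). The first product in (\ref{eq:omega}) uses $\iota_i,\iota_j,w_{ij},w_{ji}$. Each $k$ belongs to at most $C$ sets $\cC_j$, so
$$
\sum_jF_j\preceq\eta^{-1/4}\sum_j\sum_{k\in\cC_j}M_kM_k'\preceq C\eta^{-1/4}I .
$$
Since $|S_{ij}|\le C\eta$, summing over separated pairs gives, for any unit vector $z$,
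\begin{equation}\label{eq:w}
\sum|S_{ij}|(z'w_{ij})^2\le C\sum_{i,j}|S_{ij}|\big[(Mz)_i^2+(F_jz)_i^2\big]\le L\eta^{3/4}.
\end{equation}
The same holds for $w_{ji}$, as $S$ is symmetric. In the remaining terms of (\ref{eq:omega}), expand $w_{ijk}$ in $M_i,M_j,M_k$. The coefficients are bounded by $C|S_{ij}|(w_{ij,k}^2+w_{ji,k}^2)$. They total at most $L$ overall and at most $L\eta$ for a given $i$ or $j$. By (\ref{eq:w}) with $z=\iota_k$, they total at most $L\eta^{3/4}$ for a given $k$. $\Box$

\paragraph{Proof of Theorem \ref{thm:var}.} We regard $\widehat\Phi$ as a polynomial in $y$ and use Lemma \ref{lem:rep}. We write $|\cdot|_p$ for the $L^p$ norm. Burkholder's inequality gives $|\sum d_l|_p^2\le C\sum|d_l|_p^2$ for martingale differences and $p\in\{3,4\}$. In particular, $|x_{\nu r}'(g+\varepsilon)|_4\le C$.

\emph{Step 1: removing $\mu$.} In each product, at least two of the four shifts $x_{\nu r}'\mu$ are bounded. Expanding the product and using H\"older's inequality,
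$$
\E|\widehat\Phi(y)-\widehat\Phi(g+\varepsilon)|\le C\sum_{\nu,r}|b_\nu|\big(|x_{\nu r}'\mu|+|x_{\nu r}'\mu|^2\big)\le L\eta^{1/16}(1+\rho\|\mu\|^2).
$$
So we may take $\mu=0$. By Lemma \ref{lem:bias}, it suffices to show that $\E|\widehat\Phi-\E\widehat\Phi|\le C/J$.

\emph{Step 2: fourth powers.} Let $\phi_l$ be the coefficient of $y_l^4$ in $\widehat\Phi$. Apply Lemma \ref{lem:bias} with $\varepsilon_l$ standard normal when $\phi_l>0$ and a random sign otherwise. Apply it again with the two roles exchanged. The first three moments and $\Phi$ are the same in both cases, while the two values of $\E\widehat\Phi$ differ by $2\sum_l|\phi_l|$. Hence $\sum_l|\phi_l|\le C/J$.

\emph{Step 3: truncation.} Let $\tau=\eta^{-1/256}$, and let $\bar\varepsilon_l$ be $\varepsilon_l1\{|\varepsilon_l|\le\tau\}$ minus its mean. Then $|\varepsilon_l-\bar\varepsilon_l|_3\le C\tau^{-1/3}$ and $|\bar\varepsilon_l|_4\le C$.

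Let $(\zeta_{1l},\dots,\zeta_{4l})$ be independent across $l$, with mean zero and $|\zeta_{rl}|_3\le1$, and let $\|x_r\|\le1$. We claim that the sum of $\prod_rx_{rl_r}\zeta_{rl_r}$ over all $(l_1,\dots,l_4)$ that are not all equal has $L^1$ norm at most $C$. Split the sum into three parts:
$$
l_1\ne l_2;\qquad l_1=l_2,\ l_3\ne l_4;\qquad l_1=l_2\ne l_3=l_4 .
$$
Linear forms are bounded in $L^3$. So are off-diagonal bilinear forms, each being a sum of two martingales. Diagonal bilinear forms are bounded in $L^{3/2}$. H\"older's inequality now handles the first two parts, and independence handles the third. This proves the claim. Products of at most three linear forms are also bounded in $L^1$.

Replace $\varepsilon$ by $\bar\varepsilon$ one factor at a time, and use Step 2 for the pure fourth powers. We obtain
$$
\E|\widehat\Phi(g+\varepsilon)-\widehat\Phi(g+\bar\varepsilon)|\le L\tau^{-1/3}+C\sum_l|\phi_l|\le C/J .
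$$

\emph{Step 4: variance.} Let $\bar\Sigma=\mathrm{Var}(\bar\varepsilon)$, and consider the products with indices $\nu$ and $\nu'$, evaluated at $g+\bar\varepsilon$. Their covariance is a sum of products of joint cumulants. The sum runs over partitions of the eight linear forms in which some block contains a form from each product, say with vectors $x=x_{\nu r}$ and $\tilde x=x_{\nu'r'}$. The cumulant of any block of size $p$ is at most $C\tau^p$ in absolute value. For the mixed block it equals $x'\bar\Sigma\tilde x$ if $p=2$, and by Cauchy--Schwarz it is at most $C\tau^p\|x\circ\tilde x\|$ if $p\ge3$. Moreover,
$$
\sum_{\nu,\nu'}|b_\nu b_{\nu'}|\big[(x_{\nu r}'\bar\Sigma x_{\nu'r'})^2+\|x_{\nu r}\circ x_{\nu'r'}\|^2\big]\le C\|\Xi_r\|\,\mathrm{tr}\,\Xi_{r'}\le L\eta^{1/8}.
$$
Another use of Cauchy--Schwarz gives $\mathrm{Var}\,\widehat\Phi(g+\bar\varepsilon)\le L\tau^8\eta^{1/16}=L\eta^{1/32}$. Together with Step 3, this completes the proof. $\Box$

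\paragraph{Proof of Theorem \ref{thm:test}.} We use two published results about a multilinear polynomial $f$ of degree at most two with unit variance. Suppose its arguments are independent and standardized with bounded third absolute moments, and that for each argument the squared coefficients of the monomials containing it sum to at most $t$. Then replacing the arguments by standard normals changes the distribution function of $f$ by at most $Ct^{1/16}$ (Mossel et al., 2010, Theorem 2.1). For normal arguments, $\sup_x\Prob(|f-x|\le t)\le C\sqrt t$ (Carbery and Wright, 2001).

Let $\Omega=O'\Sigma O$. When $\mu=0$, the matrix $O'D_{\widehat\sigma^2}O$ is unbiased for $\Omega$. In case (a) this follows from $M D_xM=0$ for the vector $x$ in the proof of Lemma \ref{lem:bias}. Since $\|\Gamma\|\le C$, the mean squared Frobenius error is at most $C\sum_i(OO')_{ii}^2\le C\eta^{1/2}$. Adding $\mu$ changes $\widehat\sigma^2$ by a vector $z$ with $\E\|z\|^2\le C\|\mu\|^2$, and
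$$
\|O'D_zO\|_F^2=z'(OO'\circ OO')z\le\eta^{3/4}\|z\|^2 .
$$
Setting negative eigenvalues to zero cannot increase the Frobenius distance to $\Omega$. Hence
\begin{equation}\label{eq:Om}
\E\|\widehat\Omega-\Omega\|_F^2\le C\eta^{1/4}(1+\rho\|\mu\|^2).
\end{equation}

Suppose $\rho\|\mu\|^2=O(1)$, and let $\lambda_k=\lambda_k(\Sigma^{1/2}A\Sigma^{1/2})$, so that $2\sum_k\lambda_k^2=\Phi$. The matrices $\Sigma^{1/2}O\Lambda O'\Sigma^{1/2}$ and $\Omega^{1/2}\Lambda\Omega^{1/2}$ have the same non-zero eigenvalues. Also $\|B\|\le\eta^{1/8}$ and $\|\widehat\Omega^{1/2}-\Omega^{1/2}\|\le\|\widehat\Omega-\Omega\|^{1/2}$. By Weyl's inequality and (\ref{eq:Om}),
$$
\sum_{0<|k|\le J}|\widehat\lambda_k-\lambda_k|=O_p(J\eta^{1/16})=o_p(1).
$$
Every subsequence has a further subsequence along which $\Phi\to\Phi_\infty>0$ and $\lambda_k\to\ell_k$ for all $k$. Define
$$
Q_\infty=\sum_{k\ne0}\ell_k(\xi_k^2-1)+\Big(\Phi_\infty-2\sum_{k\neq0}\ell_k^2\Big)^{1/2}\xi_0 .
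$$
Its distribution is continuous, has an interval as its support, and is determined by its moments.

With normal errors, $\varepsilon'A\varepsilon$ has mean zero, variance $\Phi$, and cumulants $2^{p-1}(p-1)!\sum_k\lambda_k^p$ for $p\ge3$. Since $|\lambda_k|\le C|k|^{-1/2}$, these converge to the cumulants of $Q_\infty$. The invariance principle then gives $\varepsilon'A\varepsilon\Rightarrow Q_\infty$ for general errors. The conditional cumulants of $Q^*$ converge in probability to the same limits. For the variance, which is the larger of $\widehat\Phi$ and $2\sum_{0<|k|\le J}\widehat\lambda_k^2$, this uses Theorem \ref{thm:var}. Thus $q$, and $\widehat q$ in probability, converge to the $1-\alpha$ quantile of $Q_\infty$. This proves the first claim in (1). If $\rho\to0$, all $\ell_k$ vanish, which gives the second.

For (2), the argument above shows that $\widehat q-q\to^p0$. The statistic $Q=\mu'A\mu+2\mu'A\varepsilon+\varepsilon'A\varepsilon$ is multilinear with variance at least $\Phi$. The squared coefficients involving observation $i$ sum to at most
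$$
C(a_i+(A\mu)_i^2)\le C(\eta+\sqrt\eta\,\rho\|\mu\|^2)\to0 .
$$
The two cited results give $\limsup\Prob(|Q-q|\le t)\le C\sqrt t$ for each $t>0$, and (2) follows.

For (3), let $s^2=1+\rho\|\mu\|^2$. Since $\|A\mu\|^2\le\rho\|\mu\|^2$, we have $Q=\mu'A\mu+O_p(s)$. By Theorem \ref{thm:var} and (\ref{eq:Om}), both $\widehat\Phi$ and $\sum_k\widehat\lambda_k^2\le\|\widehat\Omega\|^2$ are $O_p(s^2)$. Chebyshev's inequality applied to $Q^*$ gives $\widehat q=O_p(s)$, and (3) follows. $\Box$

\paragraph{Proof of Theorem \ref{thm:lower}.} Let $r^2=n/(n+1)$. Let $H$ be an $(n+1)\times n$ matrix with orthonormal columns orthogonal to the vector of ones $\mathbf 1$. Define
\begin{gather*}
W=I_K\otimes\begin{pmatrix}H\\-rI_n\end{pmatrix},\qquad
\tilde W=\frac12I_K\otimes\begin{pmatrix}H\\rI_n\end{pmatrix},\\
Z=I_K\otimes\begin{pmatrix}\mathbf 1/\sqrt{n+1}\\0\end{pmatrix},\qquad
D=I_K\otimes\begin{pmatrix}I_{n+1}&0\\0&-r^2I_n\end{pmatrix}.
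\end{gather*}
Then $W'W=(1+r^2)I$, and every row of $W$ has squared norm $r^2$. So every leverage is $r^2/(1+r^2)=n/(2n+1)$. Also $Z'W=0$ and $Z'Z=I$, so $P=ZZ'$ and $\bar p=1/(n+1)$. Direct multiplication gives the key identity
\begin{equation}\label{eq:key}
D=P+W\tilde W'+\tilde WW' .
\end{equation}

For (1), we compare two mixtures of models. Let $\Theta=I+\tau^2WW'$, and let $\mathbf 1_{2\times2}$ be the $2\times2$ matrix of ones. In the first mixture, $\Delta=0$, $\pi=0$, and $(e_i,v_i)$ is normal with covariance $I_2+\frac14D_{ii}\mathbf 1_{2\times2}$, whose eigenvalues lie in $[1/2,3/2]$. The vectors $\gamma$ and $\delta$ are independent $N(0,\tau^2I)$. In the second mixture, $\Delta=1$ and $(e_i+v_i,v_i)\sim N(0,I_2)$. The vectors $\gamma+\delta$ and $\delta$ are independent $N(0,\tau^2I)$, and independently $\pi\sim N(0,I/4)$.

Under the two mixtures $(y,X)$ is normal with mean zero and respective covariances
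$$
I_2\otimes\Theta+\tfrac14\mathbf 1_{2\times2}\otimes D\qquad\text{and}\qquad I_2\otimes\Theta+\tfrac14\mathbf 1_{2\times2}\otimes P .
$$
Both are at least $\frac12I_2\otimes\Theta$. Since $\|\Theta^{-1/2}W\|\le1/\tau$, identity (\ref{eq:key}) shows that $\Theta^{-1/2}(D-P)\Theta^{-1/2}\to0$ as $\tau\to\infty$ with the design fixed. So the total variation distance between the mixtures tends to zero. The average power of the test under the second mixture is therefore at most $\alpha+o(1)$.

Under that mixture $\mu=Z\pi$ and $4\|\mu\|^2\sim\chi^2_K$. By Chebyshev's inequality, $K/8\le\|\mu\|^2\le3K/8$ with probability at least $1-8/K$. On this event $\max_i|\mu_i|\le\|\pi\|/\sqrt{n+1}\le1$. Letting $\tau\to\infty$ proves (1).

For (2), let $z_1,z_2$ be the columns of $Z$ and take $A=(z_1z_2'+z_2z_1')/\sqrt2$. This matrix satisfies Assumption 1(ii) with $\eta=1/(2n+2)$, and $\Phi=2(z_1'\Sigma z_1)(z_2'\Sigma z_2)$. Thus $\Phi=2$ for $\Sigma=I$, and $\Phi=25/8$ for $\Sigma=I+D/4$. Let $X$ be standard normal and independent of $e$, and draw $\gamma\sim N(0,\tau^2I)$.

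For $\Sigma=I$ we have $y\sim N(0,\Theta)$. For $\Sigma=I+D/4$, the argument above shows that the law of $y$ is within $1/n$ of $N(0,\Theta+P/4)$ in total variation when $\tau$ is large enough. The likelihood ratio of $N(0,\Theta+P/4)$ to $N(0,\Theta)$ is that of $N(0,\frac54I_2)$ to $N(0,I_2)$, evaluated at $Z'y$. Its second moment is a finite constant that does not depend on $n$ or $\tau$. So any sequence of events whose probability vanishes under the first mixture also has vanishing probability under the second. A uniformly consistent estimator would exceed $5/2$ with probability tending to zero under the first mixture and to one under the second, which is a contradiction. $\Box$

\end{document}
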